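\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\F{{\mathcal F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\al{\alpha^{\prime}}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\Str{\mathop{\rm Str}}
\def\coset{\gamma\in\Gamma_\infty\backslash\Gamma}

\begin{document}

\begin{center}
{\LARGE\bf Unfolding modular integrals with unphysical tachyons
onto the physical spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}
\centerline{\bf Abstract}
\begin{quote}\small
We unfold one-loop modular integrals to the strip with a weight that
depends only on $\Im\tau$, so that only level-matched states contribute.
We prove that the resulting integral converges absolutely and is exact in
the presence of unphysical tachyons, up to one explicit term that arises in
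two space-time dimensions. The growth allowed, $e^{2\pi\Im\tau}$, is that of
the heterotic string, and we show that no weight can go beyond it.
As an application we write the vacuum energy as a Coleman--Weinberg integral
with a universal cutoff, and we find the ultraviolet behavior of the
supertrace over physical states. The Kutasov--Seiberg limit formula holds
if and only if the net number of unphysical tachyons vanishes at each energy.
It therefore fails in the non-supersymmetric heterotic vacua with more than
two extended dimensions. For the ten-dimensional $O(16)\times O(16)$ string
the regulated $\Str 1$ is $2112$, rather than zero.
\end{quote}

\section{Introduction}

A one-loop closed string amplitude is the integral of a modular invariant
function $I(\tau)$ over the fundamental region $\F$. States that violate
level matching contribute to it, because $\F$ is not a rectangle. Lattice
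reduction \cite{Tan,Dix} replaces $\F$ by the strip when $I$ contains a
suitable lattice sum. Trapletti \cite{Tra} extended the technique to generic
integrands and to orbifold multiplets by multiplying and dividing $I$ by an
auxiliary lattice sum. His formula has two limitations. The denominator
depends on $\Re\tau$, so the strip integral does not impose level matching.
It also converges absolutely only if $|I|$ is integrable on $\F$. This
excludes unphysical tachyons, which are present in every
non-supersymmetric heterotic model.

The aim of this paper is to remove both limitations together. Write
$\tau=x+iy$, $d\mu=dx\,dy/y^2$, and
\begin{equation}
A=\lim_{L\to\infty}\int_{\F_L}d\mu\,I,\qquad
g(y)=\int_{-1/2}^{1/2}dx\,I(x+iy),
\end{equation}
where $\F_L$ is the part of $\F$ with $y\le L$. The function $g$ contains
only level-matched states. We prove that
\begin{equation}\label{main}
A=\int_0^\infty\frac{dy}{y^2}\,h(y)\,g(y)-8\pi C,\qquad
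h(y)=1-4\pi y^{3/2}\sum_{\ell\ge1}\ell^2e^{-\pi\ell^2y},
\end{equation}
for a class of integrands that contains the partition functions of all
closed string vacua with a discrete spectrum and no physical tachyons.
Here $C$ is the sum of the coefficients of $y^0q^{-1}$ and $y^0\bar q^{-1}$
in $I$, with $q=e^{2\pi i\tau}$.

The weight $h$ is not new. For bounded integrands that decay at the cusp,
(\ref{main}) is Nelson's formula \cite{Nel}, usually written as a Mellin
integral. The closest work is that of Benjamin, Chang, Fitzpatrick and
Ramella \cite{BCFR}. They use the T-duality of a compact boson to build a
family of weights, of which $h$ is the self-dual limit. Their sum over
scalar states converges for growth below $e^{\pi y}$, and beyond that it is
defined by analytic continuation in the radius. They also express the
small-$y$ behavior of $g$ through Poincar\'e series of the light states, under
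an assumption on the spectral density, and they ask whether weights of faster
decay exist. We use the same idea of subtracting a modular completion of the
light states. What we add is convergence, with no subtraction or
continuation left in the formula, up to and including the heterotic growth
$e^{2\pi y}$; the term $-8\pi C$; and a negative answer to their question.
Other methods that allow exponential growth either require a lattice sum
times an almost holomorphic form \cite{HM,AFP}, or give an expansion over
Lorentzian cusps \cite{Rad}. They do not give $A$ in terms of $g$ alone.

The application concerns the standard way of getting $A$ from the physical
spectrum, the Kutasov--Seiberg formula \cite{KS}
\begin{equation}\label{KS}
A=\frac{\pi}{3}\lim_{y\to0}g(y).
\end{equation}
Without unphysical tachyons it is a consequence of Rankin--Selberg theory
\cite{Zag}. Its extension to exponential growth was left open in
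\cite{ACER,Car}, where it was expected to hold. It has been used to derive
supertrace constraints for heterotic strings \cite{DMM}, such as $\Str1=0$
for the $O(16)\times O(16)$ model. Kutasov and Seiberg knew that the
heterotic case is special, and we claim no priority for the qualitative
remark that unphysical tachyons can affect $g$. In the last section we find
the necessary and sufficient condition for (\ref{KS}), and we compute what
replaces it. The supertrace either grows exponentially or tends to a nonzero
value fixed by the number of proto-gravitons. Formula (\ref{main}) holds in
both cases.

\section{Lattice reduction without a denominator}

This section derives the weight $h$ and treats the integrands for which the
unfolding is absolutely convergent. Let $\Gamma=PSL(2,\Z)$, and let
$\Gamma_\infty$ be generated by $T:\tau\to\tau+1$. We start from
\[
\Lambda_t(\tau)=\sum_{m,n\in\Z}e^{-\pi t|m+n\tau|^2/y}.
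\]
By Poisson resummation $\sqrt t\,\Lambda_t$ is invariant under $t\to1/t$.
Hence $(1+2\partial_t)\Lambda_t=0$ at $t=1$. Separating the term $m=n=0$, we
get
\[
\sum_{(m,n)\ne(0,0)}\varphi\Big(\frac{|m+n\tau|^2}{y}\Big)=1,\qquad
\varphi(u)=(2\pi u-1)e^{-\pi u}.
\]
This lattice sum is constant, so there is no need to divide by it. We reduce
it as usual, writing each vector as a multiple of a primitive one:
\begin{equation}\label{unity}
\sum_{\coset}h(\Im\gamma\tau)=1,\qquad
h(y)=\sum_{\ell\ne0}\varphi(\ell^2/y).
\end{equation}
A Poisson resummation in $\ell$ gives the form of $h$ in (\ref{main}), which
shows that $h\le1$. We also have $h\ge0$, by (\ref{unity}) for $y\le2\pi$ and
by (\ref{main}) for $y\ge2\pi$. Moreover
\[
h(y)\sim\frac{4\pi}{y}e^{-\pi/y}\quad(y\to0),\qquad
1-h(y)\sim4\pi y^{3/2}e^{-\pi y}\quad(y\to\infty).
\]

From now on $I$ is modular invariant, Borel measurable and locally bounded.
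We set $\Theta(s)=1$ for $s>0$ and $\Theta(s)=0$ otherwise. If
$I=O(e^{by})$ as $y\to\infty$, with $b<\pi$, then for every $L\ge1$
\begin{equation}\label{mild}
\int_{\F_L}d\mu\,I=\int_0^\infty\frac{dy}{y^2}\,\big[h(y)-\Theta(y-L)\big]\,g(y).
\end{equation}
Indeed, for $\tau\in\F$ and $\gamma\notin\Gamma_\infty$ we have
$\Im\gamma\tau\le1$. The sum of the square bracket over
$\Gamma_\infty\backslash\Gamma$ is therefore $1-\Theta(y-L)$ on $\F$. The sum
of its absolute values is $1$ for $y\le L$ and $2(1-h(y))$ for $y>L$. This is
integrable against $|I|$, so we may unfold.

The argument does not depend on how $I$ splits into a multiplet. For a $\Z_N$
orbifold, $I=N^{-1}\sum_{r,s}Z[r,s]$, and $T$ maps $[r,s]$ to $[r,r+s]$.
With $d_r=\gcd(r,N)$ we find
\[
g(y)=\frac1N\sum_{r=0}^{N-1}\sum_{s=0}^{d_r-1}\int_0^{N/d_r}dx\;Z[r,s](x+iy).
\]
For prime $N$ there are $2N-1$ terms instead of $N^2$. Any other finite
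multiplet likewise gives one term for each $T$-orbit, and no $T$-invariant
element is needed. Unlike in \cite{Tra} the twisted sectors appear, but each
term is a level-matched trace.

The proof of (\ref{mild}) breaks down for heterotic strings. If $I$ grows as
$e^{2\pi\kappa y}$ at the cusp, it is as large as $e^{2\pi\kappa/y}$ near
$\tau=0$, and for $\kappa>1/2$ the weight cannot compensate. We show next
that the integration over $x$ halves this exponent.

\section{Unphysical tachyons and the unfolding technique}

Suppose that, as $y\to\infty$ and uniformly in $x$,
\begin{equation}\label{class}
I=\sum_\alpha c_\alpha p_\alpha+O(e^{by}),\qquad b<\pi,
\end{equation}
where the sum is finite and each $p_\alpha$ has the form
\[
p(\tau)=y^{-w}e^{2\pi\kappa y+2\pi ijx},\qquad
w\in\R,\quad\kappa>0,\quad j\in\Z\setminus\{0\}.
\]
A term $y^{-w}q^m\bar q^n$ has $\kappa=-(m+n)$ and $j=m-n$. The parameters
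may differ from term to term.

\begin{theorem}\label{T1}
Assume that each term in (\ref{class}) has either $\kappa<1$, or
$\kappa=|j|=1$ and $w\ge0$. Let $C$ be the sum of the $c_\alpha$ with
$\kappa=1$ and $w=0$. Then for every $L\ge1$
\begin{equation}\label{general}
\int_{\F_L}d\mu\,I=\int_0^\infty\frac{dy}{y^2}\,
\big[h(y)-\Theta(y-L)\big]\,g(y)-8\pi C,
\end{equation}
and the integral over $y$ converges absolutely.
\end{theorem}

Letting $L\to\infty$ gives (\ref{main}) whenever $A$ exists. At finite $L$
the formula also covers infrared divergent amplitudes.

The proof has two steps. In the first we isolate each unphysical tachyon in
the modular invariant function
\[
P(\tau)=\sum_{\coset}p(\gamma\tau)\,\Theta(\Im\gamma\tau-1).
\]
On $\F$ this equals $p(\tau)\Theta(y-1)$. Hence $I-\sum c_\alpha P_\alpha$
satisfies (\ref{mild}), and $\int_{\F_L}d\mu\,P=0$ because $j\ne0$. The
average $g_P$ of $P$ over $x$ vanishes for $y\ge1$. It remains to show that
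\[
\mathcal D=\int_0^1\frac{dy}{y^2}\,h(y)\,g_P(y)
\]
converges absolutely, and equals $8\pi$ if $\kappa=1$, $w=0$, and zero
otherwise.

For a coset with bottom row $(c,d)$ and $c\ge1$ we have
$\gamma\tau=a/c-1/\big(c^2(\tau+d/c)\big)$, with $ad\equiv1$ mod $c$. The sum
over $d$ in a fixed class mod $c$ extends the $x$ integral to the real line.
Rescaling $\tau$ by $c^2$, we obtain
\begin{equation}\label{gP}
g_P(y)=\sum_{c\ge1}\frac{r_c(j)}{c^2}\,B\Big(\frac1{c^2y}\Big),\qquad
r_c(j)=\sum_{\substack{a\ {\rm mod}\ c\\(a,c)=1}}e^{2\pi iaj/c},
\end{equation}
where
\begin{equation}\label{B}
B(u)=\int_\R dx\;p(X+iY)\,\Theta(Y-1),\qquad X+iY=-\frac1{x+i/u}.
\end{equation}
The function $B$ is locally bounded and vanishes for $u\le1$. Its growth is
derived in the appendix.

\begin{lemma}
As $u\to\infty$ the following holds.

(a) If $0<\kappa<|j|$, put $\Omega=\sqrt{j^2-\kappa^2}$ and
$\beta=\arcsin(\kappa/|j|)$. Then
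\[
B(u)=\Big(\frac{2\Omega}{|j|u}\Big)^{w+1}\sqrt{\frac2{\Omega u}}\;e^{\pi\kappa u}
\Big[\cos\Big(\pi\Omega u+(w+1)\beta-\frac\pi4\Big)+O(u^{-1/2})\Big].
\]

(b) If $\kappa=|j|=1$ and $w\ge0$, then
\[
B(u)=-\Big(\frac4{\pi u^2}\Big)^{w+1}e^{\pi u}
\Big[\Gamma(w+1)\sin\pi w+O(u^{-1})\Big].
\]
\end{lemma}

Under the assumptions of the theorem this gives
\begin{equation}\label{dom}
\int_1^\infty du\,|B(u)|\,u\,e^{-\pi u}<\infty .
\end{equation}
For $\kappa=1$ the integrand is $O(u^{-2w-1})$ when $w>0$. When $w=0$ it is
$O(u^{-2})$, since the sine vanishes.

In the second step we insert (\ref{unity}) and (\ref{gP}) in $\mathcal D$ and
set $u=1/(c^2y)$ in each term:
\[
\mathcal D=2\int_1^\infty du\,B(u)\sum_{c,\ell\ge1}r_c(j)\,\varphi(c^2\ell^2u).
\]
Since $|r_c(j)|\le c$, the double sum of absolute values is
$O(ue^{-\pi u})$. By (\ref{dom}), $\mathcal D$ converges absolutely and the
rearrangement is legitimate. The sum $\sum_{c|d}r_c(j)$ equals $d$ if $d$
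divides $j$, and zero otherwise. Therefore
\begin{equation}\label{div}
\mathcal D=2\sum_{d|j,\ d>0}d\int_1^\infty du\,B(u)\,\varphi(d^2u).
\end{equation}

We compute these integrals from
$\tilde B(t)=\int_1^\infty du\,B(u)e^{-\pi tu}$. In (\ref{B}) we have
$u=(X^2+Y^2)/Y$ and $dx\,du=dX\,dY/Y^2$. For $t>2\kappa$ the double integral
converges absolutely, and the integral over $X$ is Gaussian:
\begin{equation}\label{lap}
\tilde B(t)=t^{-1/2}\int_1^\infty dY\,Y^{-w-3/2}e^{-\pi Y(t+j^2/t-2\kappa)}.
\end{equation}
The left side is analytic for $t>\kappa$ by the Lemma. So is the right side,
because $t+j^2/t>2\kappa$ there. Thus (\ref{lap}) holds for all $t>\kappa$.
Applying $-(1+2t\partial_t)$ gives, in the same range,
\begin{equation}\label{der}
\int_1^\infty\! du\,B(u)\varphi(tu)=2\pi\sqrt t\,\Big(1-\frac{j^2}{t^2}\Big)
\int_1^\infty\! dY\,Y^{-w-1/2}e^{-\pi Y(t+j^2/t-2\kappa)}.
\end{equation}
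If $\kappa<1$ we may set $t=d^2$, and (\ref{div}) becomes
\[
\mathcal D=4\pi\sum_{d|j,\ d>0}\Big(d^2-\frac{j^2}{d^2}\Big)
\int_1^\infty dY\,Y^{-w-1/2}e^{-\pi Y(d^2+j^2/d^2-2\kappa)}.
\]
The summand is odd under $d\to|j|/d$, so $\mathcal D=0$.

\subsection{An exceptional term: the proto-graviton}

For $\kappa=|j|=1$ only $d=1$ occurs in (\ref{div}), and $t=1$ is the
endpoint of the range of (\ref{der}). By (\ref{dom}) and dominated
convergence we may take the limit $t\downarrow1$. Put
$\delta=\sqrt t-1/\sqrt t$, so that $1-t^{-2}\sim2\delta$, and change
variable to $s=\delta^2Y$. Then
\[
\mathcal D=8\pi\lim_{\delta\downarrow0}\int_{\delta^2}^\infty
\frac{ds}{\sqrt s}\,e^{-\pi s}\Big(\frac{\delta^2}{s}\Big)^w
=\begin{cases}8\pi,&w=0,\\0,&w>0.\end{cases}
\]
This completes the proof of Theorem \ref{T1}.

The extra term has a familiar origin. The auxiliary lattice is that of a
circle, and $t=1$ is its self-dual radius. There the state $q^{-1}$ combines
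with momentum and winding into massless states. These produce a singularity
$|\delta|^{2w+1}$ of the type studied in \cite{HM}, which affects the first
derivative when $w=0$.

\subsection{The range of the technique}

A weight $k(y)$ unfolds every bounded integrand only if its sum over
$\Gamma_\infty\backslash\Gamma$ is one. We now show that $h$ is the best such
weight. Equalities of functions in this subsection hold almost everywhere.

\begin{theorem}\label{T2}
Let $\int_0^\infty|k(y)|\,dy/y^2<\infty$, and suppose that
$\sum_{\coset}k(\Im\gamma\tau)$ is a constant $K$.

(a) If $\int_0^\infty|k(y)|\,e^{\pi t_0/y}\,dy/y^2<\infty$ for some $t_0>1$,
then $k=0$.

(b) If $k(y)=O(y^{-M}e^{-\pi/y})$ as $y\to0$ for some $M<3$, then $k=Kh$.
\end{theorem}

\begin{proof}
Define $\psi(u)=\frac12\sum_{c\ge1}\mu(c)\,k\big(1/(c^2u)\big)$, where
$\mu(c)$ is the M\"obius function. Then $\psi$ is integrable on $(0,\infty)$,
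and M\"obius inversion gives $k(y)=\sum_{\ell\ne0}\psi(\ell^2/y)$. Hence
\[
\sum_{(m,n)\ne(0,0)}\psi\big(|m+n\tau|^2/y\big)=K .
\]
Only the terms $n=\pm1$ contribute to the first Fourier coefficient in $x$.
Renaming the variables, we get
\[
\int_\R dX\,\psi\Big(\frac{X^2+Y^2}{Y}\Big)e^{-2\pi iX}=0 .
\]
Multiply by $Y^{-1}e^{-2\pi Y\cosh\sigma}$, with $\sigma>0$, and integrate
over $Y$. In the coordinates $Y=\frac u2(1+\cos\theta)$,
$X=-\frac u2\sin\theta$ we have $dX\,dY/Y=\frac12du\,d\theta$, so
\[
\int_0^\infty du\,\psi(u)\int_{-\pi}^\pi d\theta\;
e^{-\pi u[(1+\cos\theta)\cosh\sigma-i\sin\theta]}=0 .
\]
The integral of $e^{a\cos\theta+b\sin\theta}$ over a period depends only on
$a^2+b^2$. We may therefore replace the square bracket by
$\cosh\sigma+\sinh\sigma\cos\theta$, which we call $e^s$. With
$f(t)=\int_0^\infty du\,\psi(u)e^{-\pi tu}$ this gives
\[
\int_{-\sigma}^\sigma ds\,\frac{e^{s/2}f(e^s)}{\sqrt{\cosh\sigma-\cosh s}}=0
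\qquad\text{for all }\sigma>0 .
\]
The even part of $e^{s/2}f(e^s)$ is analytic. If it did not vanish, its first
nonzero Taylor term would make this integral nonzero for small $\sigma$.
Consequently
\begin{equation}\label{fe}
f(1/t)=-t\,f(t).
\end{equation}

In case (a), $\psi(u)e^{\pi t_0u}$ is integrable. Then $f$ is holomorphic for
$\Re t>-t_0$, a region that contains the closed unit disk. By (\ref{fe}) it
extends to an entire function that vanishes at infinity. So $f=0$, and $k=0$.

For (b), consider the integrable function $\Psi(v)=\psi(|v|^2)$ on $\R^2$, and
its Fourier transform $\hat\Psi$ with kernel $e^{-2\pi iv\cdot v'}$. By
Parseval's identity, (\ref{fe}) says that $\Psi+\hat\Psi$ is orthogonal to
every Gaussian $e^{-\pi t|v|^2}$. It is radial, so uniqueness of the Laplace
transform gives $\hat\Psi=-\Psi$. In particular $\Psi$ is bounded, and both
$\Psi$ and $\hat\Psi$ are $O\big((1+|v|)^{2M}e^{-\pi|v|^2}\big)$. Hardy's
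theorem \cite{Hardy} states that such a function is a polynomial times
$e^{-\pi|v|^2}$. Thus $\psi(u)=Q(u)e^{-\pi u}$ with $\deg Q\le2$. The
Laguerre functions $L_n(2\pi|v|^2)e^{-\pi|v|^2}$ have Fourier eigenvalue
$(-1)^n$, so $Q$ is a multiple of $L_1(2\pi u)=1-2\pi u$. Hence $k$ is a
multiple of $h$, and (\ref{unity}) fixes the constant.
\end{proof}

It follows that the bound $\kappa\le1$ in Theorem \ref{T1} is sharp. Take
$1<\kappa<|j|$, and consider the two functions $P$ with exponents $w$ and
$w+1$. In (\ref{gP}) the terms $c\ge2$ are exponentially smaller than the
term $c=1$. The two cosines in part (a) of the Lemma differ in phase by
$\beta\in(0,\pi/2)$, so they are never small together. The sum of the two
$|g_P|$ therefore exceeds $e^{\pi t_0/y}$ at small $y$, for any $t_0<\kappa$.
By Theorem \ref{T2}(a), no admissible weight makes both integrals absolutely
convergent.

\subsection{Two examples}

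Let $E_k$ be the Eisenstein series with constant term one,
$\Delta=\eta^{24}$, and $\hat E_2=E_2-3/(\pi y)$. For a weakly holomorphic
modular form $\Phi$ of weight $-2k$ it is known \cite{LNSW} that
\begin{equation}\label{LNSW}
\lim_{L\to\infty}\int_{\F_L}d\mu\,\hat E_2^{\,k}\Phi
=\frac{\pi}{3(k+1)}\big[E_2^{k+1}\Phi\big]_{q^0}.
\end{equation}
This gives an independent check of (\ref{main}).

For the modular function $J=q^{-1}+O(q)$ we have $g=0$ and $C=1$. Both
formulas give $A=-8\pi$.

For $I=\hat E_2E_4E_6/\Delta$ there are two terms with $\kappa=1$, one with
$w=0$ and one with $w=1$. Here $C=1$ and $g=-264+720/(\pi y)$. From
(\ref{unity}), $\int_0^\infty h\,dy/y^2=\pi/3$ and
$\int_0^\infty h\,dy/y^3=\pi^2/15$. Hence
\[
A=-88\pi+48\pi-8\pi=-48\pi ,
\]
in agreement with the value $\frac\pi6(-240-48)$ given by (\ref{LNSW}).

\section{The vacuum energy and the supertraces of non-supersymmetric models}

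Consider a closed string vacuum with $D$ extended dimensions, $2\le D\le10$,
and modular invariant partition function
\begin{equation}\label{Z}
Z=y^{-w}\sum_{m,n\ge-1}c(m,n)\,q^m\bar q^n,\qquad w=\frac D2-1,\qquad m-n\in\Z .
\end{equation}
The real number $c(m,n)$ counts bosons minus fermions. We assume that
finitely many terms have $m+n$ below any given bound, that the series
converges absolutely for all $y>0$, and that $c(n,n)=0$ for $n<0$. Tachyon-free
heterotic and type II compactifications, including the freely acting
orbifolds, are of this kind. We have $g(y)=y^{-w}G(y)$, where
\[
G(y)=\sum_nc(n,n)e^{-4\pi ny}=\Str e^{-\pi\al M^2y}.
\]

Since $m,n\ge-1$, every term with $m+n<0$ has $|m-n|=1$ and
$\kappa=-(m+n)\le1$. We denote the net number of these unphysical tachyons by
\[
N_\kappa=c\Big(\frac{-1-\kappa}2,\frac{1-\kappa}2\Big)
+c\Big(\frac{1-\kappa}2,\frac{-1-\kappa}2\Big),\qquad0<\kappa\le1 .
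\]
The rest of $Z$ is bounded on $\F$, so Theorem \ref{T1} applies. The vacuum
energy density $\rho_D=-\frac12(4\pi^2\al)^{-D/2}A$ is
\begin{equation}\label{CW}
\rho_D=-\frac1{2(4\pi^2\al)^{D/2}}\left[\int_0^\infty\frac{dy}{y^{1+D/2}}\,
h(y)\,\Str e^{-\pi\al M^2y}-8\pi N_1\delta_{D,2}\right].
\end{equation}
For $D>2$ this is the Coleman--Weinberg formula for the physical particles,
with a cutoff $h$ on the proper time that is the same in all models. The sum
over states must be done first, at fixed $y$. We do not claim that it can be
integrated term by term.

We now compare (\ref{CW}) with (\ref{KS}). Define
\begin{equation}\label{Q}
\begin{aligned}
Q_2&=24,\\
Q_4&=-240+48\pi y,\\
Q_6&=504-480\pi y+64\pi^2y^2,\\
Q_8&=-480+1008\pi y-576\pi^2y^2+64\pi^3y^3,\\
Q_{10}&=264-960\pi y+1152\pi^2y^2-512\pi^3y^3+\tfrac{256}5\pi^4y^4 .
\end{aligned}
\end{equation}

\begin{theorem}\label{T3}
As $y\to0$, exactly one of the following cases occurs.

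(i) If $D$ is odd and $N_1\ne0$, then
\[
G(y)=-N_1\,\Gamma(w+1)\sin(\pi w)\Big(\frac4\pi\Big)^{w+1}
y^{3w+2}e^{\pi/y}\,\big[1+O(y)\big].
\]

(ii) Otherwise, suppose that $N_\kappa\ne0$ for some $\kappa<1$. Take the
largest such $\kappa$ and put $\Omega=\sqrt{1-\kappa^2}$. Then
\[
G(y)=N_\kappa(2\Omega)^{w+1}\sqrt{\frac2\Omega}\;y^{2w+3/2}e^{\pi\kappa/y}
\Big[\cos\Big(\frac{\pi\Omega}y+(w+1)\arcsin\kappa-\frac\pi4\Big)+O(\sqrt y)\Big].
\]

(iii) In the remaining case,
\[
G(y)=N_1Q_D(y)+\frac3\pi A\,y^w+o(y^w),
\]
where the first term is absent for odd $D$. This expansion can be
differentiated $k$ times for every integer $k\le w$, with error $o(y^{w-k})$.

In particular, (\ref{KS}) holds if and only if $N_\kappa=0$ for all $\kappa$.
\end{theorem}

\begin{proof}
Averaging $Z$ with its image under $x\to-x$ changes neither $A$, $G$ nor
$N_\kappa$. We may therefore assume $c(m,n)=c(n,m)$.

We first build a convenient completion of the proto-graviton for even $D$.
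For $k=0,\dots,4$ let $\Phi_k=q^{-1}+a_k+O(q)$ be the forms of weight $-2k$
\[
J,\quad\frac{E_4E_6}\Delta,\quad\frac{E_4^2}\Delta,\quad\frac{E_6}\Delta,\quad
\frac{E_4}\Delta,\qquad a_k=0,\ -240,\ 504,\ -480,\ 264 .
\]
Put $v=1-3/(\pi y)$, so that $\hat E_2=v-24q+O(q^2)$. The function
\[
K_w=\Big(\frac\pi3\Big)^w\sum_{k=0}^w(-1)^k\binom wk\hat E_2^{\,k}\Phi_k
\]
is modular invariant. Its coefficient of $q^{-1}$ is
$(\pi/3)^w(1-v)^w=y^{-w}$, and the rest is bounded on $\F$. The average of
$\hat E_2^{\,k}\Phi_k$ over $x$ is $a_kv^k-24kv^{k-1}$, and its integral is
given by (\ref{LNSW}). Hence
\begin{multline}\label{Kw}
y^w\Big(g_{K_w}-\frac3\pi A_{K_w}\Big)=\\
\Big(\frac{\pi y}3\Big)^w\sum_{k=0}^w(-1)^k\binom wk
\Big[a_k\Big(v^k-\frac1{k+1}\Big)-24\big(kv^{k-1}-1\big)\Big].
\end{multline}
Expanding the right side gives the polynomials $Q_D$ of (\ref{Q}).

For even $D$, subtract $N_1\Re K_w$ from $Z$. Then, for any $D$, subtract the
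functions $P$ of all remaining unphysical tachyons. The result is bounded on
$\F$, hence on the upper half plane, so its average over $x$ is bounded. The
average of $K_w$ is a polynomial in $1/y$. In (\ref{gP}) the terms $c\ge2$
are at most a power of $1/y$ times $e^{\pi\kappa/(4y)}$. In cases (i) and
(ii), $g$ is therefore dominated by $N_\kappa B(1/y)$ for the largest
remaining $\kappa$, with exponentially smaller corrections. The Lemma gives
the stated formulas.

In case (iii) let $Z_0=Z-N_1\Re K_w$, or $Z_0=Z$ for odd $D$. By (\ref{Z}),
the derivatives of $Z_0$ of order $k\le w$ are $O(y^{-k})$ on $\F$. Lift
$Z_0$ to the unit tangent bundle $\Gamma\backslash PSL(2,\R)$, and let
$\mathcal X$ generate the geodesic flow. In Iwasawa coordinates $\mathcal X$
is a combination of $y\partial_x$, $y\partial_y$ and the angular derivative,
with coefficients that are trigonometric polynomials in the angle. So
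$\mathcal X^kZ_0$ is continuous and bounded for $k\le w$. On the closed
horocycle at height $y$, with upward tangent vectors, it equals
$(y\partial_y)^kZ_0$.

By Sarnak's theorem \cite{Sar}, the uniform measures on these horocycles
converge weakly to the normalized Haar measure as $y\to0$. Thus the average
$g_0$ of $Z_0$ tends to $\frac3\pi\int_\F d\mu\,Z_0$, and
$(y\partial_y)^kg_0$ has a limit for $1\le k\le w$. These limits are zero,
because $(y\partial_y)^{k-1}g_0$ is bounded. Adding back $N_1\Re K_w$ and
using (\ref{Kw}) proves (iii) together with its derivatives.

Finally, $g$ is unbounded in cases (i) and (ii). In case (iii) with
$N_1\ne0$ it is unbounded for $D>2$, and for $D=2$ it tends to
$\frac3\pi A+24N_1$. This proves the last statement.
\end{proof}

Type II strings have $m,n\ge-1/2$. Then all $N_\kappa$ vanish and (\ref{KS})
holds. A heterotic vacuum with $D>2$ always contains bosonic states with
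$(m,n)=(-1,0)$, the proto-gravitons. Fermions with these energies occur only
if there is space-time supersymmetry \cite{Die}. Hence $N_1>0$, and
(\ref{KS}) fails, in every non-supersymmetric heterotic vacuum of the form
(\ref{Z}) with $D>2$.

The same argument answers the question of \cite{Car} in the negative. By
(\ref{gP}) and the Lemma, a modular function equal to $p+O(1)$ at the cusp,
with $0<\kappa<|j|$, has unbounded horocycle averages however small $\kappa$
is.

As in \cite{DMM}, define
\[
\Str(\al M^2)^k=\lim_{y\to0}\Big(-\frac1\pi\frac d{dy}\Big)^kG(y).
\]
In cases (i) and (ii) not even $\Str1$ exists. In case (iii) the supertraces
with $k\le w$ are read from (\ref{Q}). For $D=4$ the relations $\Str1=0$ and
$\Str M^2\propto A$ are replaced by
\[
\Str1=-240N_1,\qquad\Str\al M^2=-48N_1-\frac{3A}{\pi^2}.
\]
A footnote of \cite{DMM}, following \cite{KS}, proposes to deal with the
proto-graviton by putting the theory in a box and removing the box at the
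end. That is a different order of limits. Our results concern the
supertraces of the $D$-dimensional spectrum itself.

All three cases occur for the $O(16)\times O(16)$ string \cite{O16}. In terms
of $SO(2n)$ characters its partition function is
\begin{multline*}
Z=\frac1{y^4|\eta|^{16}}\Big[\bar V_8(O_{16}O_{16}+S_{16}S_{16})
-\bar S_8(O_{16}S_{16}+S_{16}O_{16})\\
+\bar O_8(V_{16}C_{16}+C_{16}V_{16})-\bar C_8(V_{16}V_{16}+C_{16}C_{16})\Big].
\end{multline*}
The only term with $m+n<0$ is $8y^{-4}q^{-1}$, which comes from
$\bar V_8O_{16}O_{16}$. So $D=10$ falls in case (iii) with $N_1=8$, and
\[
\begin{gathered}
\Str1=2112,\qquad\Str\al M^2=7680,\qquad\Str(\al M^2)^2=18432,\\
\Str(\al M^2)^3=24576,\qquad\Str(\al M^2)^4=\frac{49152}5+\frac{72A}{\pi^5}.
\end{gathered}
\]
The first four were stated to vanish in \cite{DMM}. The value of $\Str1$ is
easy to check directly. The function $Z-8K_4$ is modular invariant and
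bounded, while $K_4$ has average $264y^{-4}+O(y^{-3})$. Hence
$G(y)\to8\cdot264$.

Now compactify on a circle of radius $R$ without Wilson lines. Momentum $k$
and winding $l$ add $kl$ to $m-n$. They add
$\frac12(\al k^2/R^2+R^2l^2/\al)\ge|kl|$ to $m+n$. The only terms with
$m+n<0$ are then proto-gravitons with $kl=0$, so no physical tachyon appears
and $N_1=8$. Case (i) gives, for every $R$,
\[
G(y)\sim\frac{26880}{\pi^4}\,y^{25/2}\,e^{\pi/y}.
\]
On a product of six circles of radius $\sqrt{\al}$, the proto-gravitons with
one unit of momentum or of winding give $N_{1/2}=8\cdot24$, and no other
$\kappa<1$ occurs. This is case (ii):
\[
G(y)=384\cdot3^{3/4}\,y^{7/2}e^{\pi/(2y)}
\Big[\cos\Big(\frac{\sqrt3\,\pi}{2y}+\frac\pi{12}\Big)+O(\sqrt y)\Big].
\]
In all these models the vacuum energy is finite and is given by the
absolutely convergent integral (\ref{CW}).

\appendix
\section*{Appendix}

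Here we prove the Lemma. In (\ref{B}) put $x=u^{-1}\tan(\theta/2)$. Then
$Y=u\cos^2(\theta/2)$, $X=-\frac u2\sin\theta$ and $dx=d\theta/(2Y)$, so
\[
B(u)=\frac12\int_{-\theta_0}^{\theta_0}d\theta\;Y^{-w-1}
e^{\pi u[\kappa(1+\cos\theta)-ij\sin\theta]},\qquad\cos\theta_0=\frac2u-1 .
\]
This is even in $j$. With $z=e^{i\theta}$, $a=(|j|+\kappa)/2$ and
$b=(|j|-\kappa)/2$ it becomes
\begin{equation}\label{contour}
B(u)=\frac1{2i}\Big(\frac4u\Big)^{w+1}e^{\pi\kappa u}
\int_{\mathcal C}dz\,\frac{z^w}{(1+z)^{2w+2}}\,e^{\pi u(az-b/z)}.
\end{equation}
Here $\mathcal C$ is the arc of the unit circle from $e^{-i\theta_0}$ to
$e^{i\theta_0}$ through $z=1$, and the powers are principal values. The
integrand is holomorphic off $(-\infty,0]$.

Let $u\ge4$, so that $\cos\theta_0\le-1/2$, and put $\varrho=\sqrt{b/a}<1$. We
deform $\mathcal C$ into the two radial segments $z=re^{\pm i\theta_0}$,
$\varrho\le r\le1$, joined by the arc $|z|=\varrho$, $|\theta|\le\theta_0$.
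When $b=0$ the arc shrinks to the origin, which is allowed because then
$w\ge0$. On the segments,
\begin{equation}\label{seg}
\big|e^{\pi u(az-b/z)}\big|\le e^{-\pi ua(r-\varrho)/2},\qquad
2\ge|1+z|\ge\max\big(1-r,\ u^{-1/2}\big).
\end{equation}
The first bound uses $ar-b/r\ge a(r-\varrho)$, and the second uses
$|1+z|\ge\sin\theta_0\ge u^{-1/2}$. The parts of the segments with
$r\ge(1+\varrho)/2$ are therefore exponentially small in $u$.

In case (a) we have $\varrho>0$, and by (\ref{seg}) the rest of the segments
contributes $O(1/u)$ to the contour integral. On the arc,
$az-b/z=i\Omega\sin\theta$. Its contribution is
\[
i\int_{-\theta_0}^{\theta_0}d\theta\,
\Big(\frac z{(1+z)^2}\Big)^{w+1}e^{i\pi\Omega u\sin\theta},\qquad
z=\varrho e^{i\theta}.
\]
The amplitude is smooth on $[-\pi,\pi]$ and independent of $u$. The phase has
nondegenerate stationary points at $\theta=\pm\pi/2$, where
\[
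\frac z{(1+z)^2}=\frac{\Omega}{2|j|}\,e^{\pm i\beta}.
\]
The endpoints stay away from these points, so integration by parts bounds
their contribution by $O(1/u)$. The method of stationary phase gives
\[
2i\Big(\frac\Omega{2|j|}\Big)^{w+1}\sqrt{\frac2{\Omega u}}\,
\cos\Big(\pi\Omega u+(w+1)\beta-\frac\pi4\Big)+O(1/u).
\]
Inserting this in (\ref{contour}) proves (a).

In case (b) we have $a=1$ and $b=\varrho=0$. For $r\le1/2$ we replace
$(1+z)^{-2w-2}$ by $1+O(r)$, which by (\ref{seg}) costs $O(u^{-w-2})$. We then
extend the segments to infinity, with an exponentially small error. On the
upper ray,
\[
\int_0^{\infty e^{i\theta_0}}dz\,z^we^{\pi uz}
=e^{i\pi(w+1)}\,\Gamma(w+1)\,(\pi u)^{-w-1}.
\]
The lower ray gives the complex conjugate, with the opposite orientation.
The contour integral is therefore
\[
-2i\sin(\pi w)\,\Gamma(w+1)\,(\pi u)^{-w-1}+O(u^{-w-2}),
\]
and (\ref{contour}) gives (b).

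\end{document}
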